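\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\bf Online Matching with Replacements under Large Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online bipartite matching with replacements when each of $m$ servers can hold $b$ clients. Clients arrive one at a time, and all of them must be kept assigned, which may require moving earlier ones. The known logarithmic lower bound on the amortized number of moves concerns integral assignments with $b=1$. It leaves open whether a constant suffices when capacities are large or clients may be split among servers. We show that it does not. For every $b$, every online algorithm needs $\Omega(\log m/\log\log m)$ moves per client, even if it is randomized and fractional and the adversary is oblivious. If $b\ge2$ and each client accepts at most two servers, then $\Omega(\sqrt{\log m/\log\log m})$ moves are still needed, and we interpolate between these bounds for intermediate degrees. If capacities may be exceeded by a factor of $1+\eps$, we obtain the bound $\Omega(\log(1/\eps)/\log\log(1/\eps))$.
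\end{abstract}

\section{Introduction}

In \emph{online bipartite matching with replacements}, a set of servers (e.g., machines or cells of a hash table) is known in advance, and $n$ clients (e.g., jobs or keys) arrive one by one, each with a list of acceptable servers. An algorithm must keep all clients matched, and may move earlier clients to make room for a new one. The number of moves is called its \emph{recourse}. The problem goes back to Grove et al.~\cite{GKKV}, who showed that $\Omega(\log n)$ moves per client can be necessary. Bernstein et al.~\cite{BHR} proved that $O(\log^2 n)$ moves per client always suffice.

This paper concerns the \emph{capacitated} version of the problem, in which each of $m$ servers can hold $b$ clients. This is the relevant version whenever a client is small compared to a server, as with jobs on machines or keys in a bucketed hash table. It is also natural to consider its \emph{fractional} relaxation, in which a client may be split among its servers and an algorithm pays for the mass that it moves. The upper bound of Bernstein et al.\ holds for all capacities, and hence for the relaxation too.

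The lower bound is more fragile. The standard argument, which we recall in Example~\ref{ex:paths}, uses a long path with a single free slot, which cannot be close to both ends at once. If that slot can be split in half, or if all clients and capacities are doubled, the same instance can be served without moving anyone. Moreover, constant amortized recourse is achievable once capacities may be exceeded by a constant factor~\cite{GKS,BKPPS}. It is therefore conceivable that superconstant recourse is only an effect of indivisibility, and we know of no earlier result that rules this out. Can exact capacities be maintained with constant amortized recourse if they are large enough, or if fractional assignments are allowed?

\subsection{Overview of Results}

We show that the answer is negative. To this end, we give two random instances, both built on a grid that is swept in a random lexicographic order.
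\begin{itemize}
\item In the \emph{cube instance}, the servers are the points of a $D$-dimensional grid, and a typical client accepts the corners of a unit cube. The sweep reveals the client's final corner one coordinate at a time, and each coordinate forces a move with probability $1/2$. This gives amortized recourse $\Omega(\log m/\log\log m)$ for every $b\ge1$ (Theorem~\ref{thm:cube}).
\item In the \emph{majority instance}, the final position of a typical client is decided by a few majority votes, and the sweep reveals one ballot at a time. The algorithm is forced to follow the probability of each outcome. For every $b\ge 2$ and clients of degree at most $d$, this gives amortized recourse $\Omega(\sqrt{\log d\cdot\log m/\log\log m})$ whenever $1\le\log d\le\log m/\log\log m$ (Theorem~\ref{thm:majority}).
\end{itemize}
Both bounds hold for randomized fractional algorithms against an oblivious adversary, with constants that do not depend on $b$. We also show that the recourse must grow as the permitted capacity violation tends to zero (Theorem~\ref{thm:spare}).

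These results rule out constant recourse, but they do not determine its optimal order under large capacities. They also do not narrow the gap between $\Omega(\log n)$ and $O(\log^2 n)$ for integral matchings with $b=1$.

\subsection{Related Work}

The closest earlier results are the logarithmic lower bounds of Grove et al.~\cite{GKKV} and Chaudhuri et al.~\cite{CDKL}, both for integral matchings with unit capacities. In that setting, $\Theta(\log n)$ is the right answer for clients of degree two~\cite{GKKV} and for forests~\cite{CDKL,BLSZ}. Balig\'acs et al.~\cite{BBPSZ} recently proved a bound of $\Omega(\log^2 n)$ in a model where an adversary may replace the current matching before each arrival. Like them, we first present a fixed graph and then remove servers using clients of degree one. Our adversary, however, can neither see nor change the assignment.

Other lower bounds apply to variants in which even an offline algorithm must move clients. Bernstein et al.~\cite{BHR} give one for keeping the maximum load optimal at all times, so that the capacity changes during the process. Krishnaswamy et al.~\cite{KLS} give one for fractional schedules when jobs may depart. In our model, an algorithm that knows the future never moves a client. On the algorithmic side, constant amortized recourse with constant-factor violations is due to Gupta et al.~\cite{GKS} and Bernstein et al.~\cite{BKPPS}. Krishnaswamy et al.~\cite{KLS} obtain fractional solutions with violation $1+\eps$ and amortized recourse depending only on $\eps$.

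The square root in Theorem~\ref{thm:majority} has a known source. A $D$-step martingale of distributions on $d\le 2^D$ points can have total variation of order $\sqrt{D\log d}$; see Mertens and Zamir~\cite{MZ} for $d=2$ and Neyman~\cite{Neyman} for general $d$. Peserico and Scquizzato~\cite{PS} used the related gap between the length and the displacement of a random walk in their lower bound for online matching on the line. Our contribution is a way to make capacity constraints enforce such a martingale.

\section{Preliminaries}

\subsection{Model}

Let $[k]\coloneqq\{1,\dots,k\}$. Logarithms are to base $2$. An \emph{instance} consists of a set $S$ of $m$ servers, an integer capacity $b\ge1$, and a sequence of $n$ clients, where client $c$ has a nonempty neighborhood $N(c)\subseteq S$. Its \emph{degree} is $\max_c|N(c)|$. A client with $N(c)=\{s\}$ is said to be \emph{pinned} to $s$.

An \emph{assignment} of a set of clients gives each client $c$ a probability vector $x_c$ supported on $N(c)$, such that the \emph{load} $\sum_c x_c(s)$ of each server $s$ is at most $b$. It is \emph{integral} if all entries are $0$ or $1$. An instance is \emph{tight} if $n=bm$ and all $n$ clients have an integral assignment.

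An online algorithm knows $S$ and $b$. At time $t$, that is, after the $t$-th arrival, it outputs an assignment $x^t$ of the first $t$ clients. We do not require $x^t$ to be integral. An algorithm has \emph{slack} $\eps\ge0$ if its loads are only required to be at most $(1+\eps)b$; unless stated otherwise, the slack is zero. For a client $c$ present at time $t$, its \emph{recourse} between times $t$ and $t'\ge t$ is
\begin{equation}\label{eq:recourse}
\frac12\sum_{r=t}^{t'-1}\|x_c^{r+1}-x_c^{r}\|_1\;\ge\;\bigl|x_c^{t'}(A)-x_c^{t}(A)\bigr|\qquad(A\subseteq S).
\end{equation}
For integral assignments, the left side counts the moves of $c$. The \emph{amortized recourse} is the total recourse of all clients divided by $n$.

A random instance \emph{forces recourse $\rho$} if every online algorithm has expected amortized recourse at least $\rho$ on it. By conditioning on an algorithm's random bits, it suffices to verify this for deterministic algorithms, and we do so throughout. It then follows that each randomized algorithm has expected amortized recourse at least $\rho$ on some fixed instance.

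\begin{example}\label{ex:paths}
Let $b=1$ and $m=2^J$, and view clients of degree two as edges between servers. Start with $m$ one-vertex paths. In round $j\in[J]$, pair up the paths, and join each pair by an edge between independently chosen uniformly random endpoints. An integral assignment leaves exactly one server free on each path. With probability at least $1/4$, both chosen endpoints are at distance at least $(2^{j-1}-1)/2$ from the free servers of their paths, and then at least that many clients must move. The expected amortized recourse of an integral algorithm is thus $\Omega(\log m)$. A fractional algorithm can split every edge equally between its endpoints and has no recourse at all.
\end{example}

The next observation lets us choose a convenient number of servers.

\begin{lemma}\label{lem:padding}
Suppose that a random tight instance with $m_0$ servers forces recourse $\rho$ against algorithms with slack $\eps$. For every $m\ge m_0$, some random tight instance with $m$ servers and the same capacity and degree forces recourse $\rho/2$ against such algorithms.
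\end{lemma}

\begin{proof}
Present $\lfloor m/m_0\rfloor$ independent copies on disjoint servers, one after another, and then pin $b$ clients to each remaining server. Conditioned on the earlier copies, an algorithm acts on the current copy as an online algorithm for that copy. The copies contain at least half of all clients.
\end{proof}

\subsection{Basic Properties of Random Sweeps}

Fix integers $B\ge2$ and $D\ge1$, and let $Y\coloneqq[B]^D$. A \emph{prefix} is a sequence $u\in[B]^k$ with $0\le k\le D$. We write $u_{\le j}$ and $u_{<j}$ for its initial segments, and regard every prefix as an extension of itself. The \emph{slab} $Y_u$ is the set of points of $Y$ that extend $u$.

For each prefix $v$ of length less than $D$, draw an independent uniform bit $\sigma_v\in\{0,1\}$. These bits define a linear order on $Y$, which we call the \emph{sweep}. If two points first differ in coordinate $k$ and share the prefix $v$ of length $k-1$, then they are ordered by increasing $k$-th coordinate if $\sigma_v=1$, and by decreasing $k$-th coordinate if $\sigma_v=0$. Every slab is an interval of this order. We write $\sigma^{-u}$ for the collection of bits $\sigma_v$ such that $v$ does not extend $u$.

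For $i\in[B-1]^D$, let $Q_i\coloneqq i+\{0,1\}^D$, and let $\pi(i)$ be the last point of $Q_i$ in the sweep. A point of $Y$ is \emph{vacant} if it is not of the form $\pi(i)$. For a prefix $u$ of length $k$, define
\[
\iota(u)\coloneqq(u_j-\sigma_{u_{<j}})_{j\in[k]}
\qquad\text{and}\qquad
I_u\coloneqq\{i\in[B-1]^D\mid\pi(i)\in Y_u\}.
\]
We call $u$ \emph{regular} if $\iota(u)\in[B-1]^k$. Both of our constructions rest on the following facts.

\begin{lemma}\label{lem:sweep}
The following hold.
\begin{itemize}
\item[(i)] We have $\pi(i)_k=i_k+\sigma_{\pi(i)_{<k}}$ for all $i\in[B-1]^D$ and $k\in[D]$.
\item[(ii)] The map $\iota$ is a bijection from the regular prefixes of length $k$ to $[B-1]^k$. For such a prefix $u$, we have $I_u=\{i\in[B-1]^D\mid i_{\le k}=\iota(u)\}$, and for all other prefixes $I_u=\emptyset$. In particular, $\pi$ is injective.
\item[(iii)] The bits $\sigma^{-u}$ determine $\iota(u)$, as well as the ordered list of vacant points that precede $Y_u$.
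\end{itemize}
\end{lemma}

\begin{proof}
The last point of $Q_i$ can be found one coordinate at a time. Once its first $k-1$ coordinates $v$ are fixed, the later of the two values $i_k$ and $i_k+1$ is $i_k+\sigma_v$. This proves (i).

For any $i_{\le k}\in[B-1]^k$, the recursion $u_j=i_j+\sigma_{u_{<j}}$ has exactly one solution $u\in[B]^k$. The recursion says that $\iota(u)=i_{\le k}$, and by (i) its solution is $\pi(i)_{\le k}$. This proves (ii), with injectivity given by the case $k=D$.

For (iii), the vector $\iota(u)$ involves only the bits of proper prefixes of $u$. The same bits determine which points precede $Y_u$. By (ii), a point is vacant exactly when it is not regular. Hence the vacancy and relative order of points outside $Y_u$ depend only on the bits of their own prefixes, none of which extends $u$.
\end{proof}

\begin{example}\label{ex:sweep}
Let $B=3$ and $D=2$, and suppose that $\sigma_{(2)}=0$ while all other bits are $1$. Writing $yz$ for $(y,z)$, the sweep is
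\[
11,\ 12,\ 13,\ 23,\ 22,\ 21,\ 31,\ 32,\ 33.
\]
We have $\pi(11)=21$, $\pi(12)=22$, $\pi(21)=32$, and $\pi(22)=33$. The vacant points, in order, are $11$, $12$, $13$, $23$, and $31$.
\end{example}

\subsection{The Cube and Majority Instances}

Each of our instances has two phases. The clients of Phase~1 do not depend on the sweep and arrive in a fixed order. Phase~2 consists only of pinned clients.

\begin{definition}\label{def:cube}
The \emph{cube instance} has parameters $D$ and $a$. Let $B\coloneqq2D$. The servers are the points of $Y$, and the capacity is $a$.

\textit{Phase 1.} For each $i\in[B-1]^D$, there are $a$ clients with neighborhood $Q_i$.

\textit{Phase 2.} For each vacant point $y$, in the order of the sweep, $a$ clients are pinned to $y$.
\end{definition}

The second instance replaces each point of $Y$ by a smaller grid, which we call a box. Most clients stay inside one box and have only $2^H$ choices. A few clients travel between boxes, and the faces that they occupy determine the choices of the others.

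\begin{definition}\label{def:majority}
The \emph{majority instance} has positive integer parameters $H$, $R$, and $a$, where $R$ is odd. Let
\[
D\coloneqq HR,\qquad B\coloneqq24D^2+1,\qquad Z\coloneqq[B]^H,\qquad Z^\circ\coloneqq[B-1]^H.
\]
For $h\in[H]$, let $G_h\coloneqq\{(h-1)R+1,\dots,hR\}$. For $i\in[B-1]^D$, define $\tau(i)\in\{0,1\}^H$ by setting $\tau_h(i)=1$ if and only if a majority of the numbers $(i_k)_{k\in G_h}$ are odd. For $\tau\in\{0,1\}^H$, let $\partial_\tau\coloneqq Z\setminus(Z^\circ+\tau)$. The servers are the points of $Y\times Z$, and the capacity is $a$.

\textit{Phase 1.} For each $y\in Y$ and $z\in Z^\circ$, there are $a$ \emph{box clients} with \emph{base} $z$ and neighborhood $\{y\}\times(z+\{0,1\}^H)$. For each $i\in[B-1]^D$ and $z\in\partial_{\tau(i)}$, there are $a$ \emph{carriers} with \emph{index} $i$ and neighborhood $Q_i\times\{z\}$.

\textit{Phase 2.} For each vacant point $y$, in the order of the sweep, $a$ clients are pinned to each server of $\{y\}\times\partial_{(0,\dots,0)}$, in a fixed order.
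\end{definition}

Carriers have $2^D$ neighbors; we replace them by clients of degree two in Section~\ref{sec:degree}. To treat both instances together, we let $Z$ be a single point in the cube instance. The \emph{destination} of a client is the last $y\in Y$ in the sweep such that its neighborhood meets $\{y\}\times Z$.

For a prefix $u$, let $t_u$ be the time at which the clients present are exactly those of Phase~1 and those pinned at vacant points preceding $Y_u$. Thus $t_\emptyset$ is the end of Phase~1, and $t_v\le t_u$ whenever $u$ extends $v$.

\begin{lemma}\label{lem:confine}
Both instances are tight. Moreover, for every deterministic algorithm with slack $\eps$ and every prefix $u$, the following hold.
\begin{itemize}
\item[(i)] The assignment $x^{t_u}$ is determined by $\sigma^{-u}$.
\item[(ii)] At time $t_u$, the clients present whose destination is in $Y_u$ have total mass at most $\eps a|Y||Z|$ outside $Y_u\times Z$.
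\end{itemize}
\end{lemma}

\begin{proof}
In the cube instance, assign the clients of $Q_i$ to $\pi(i)$. In the majority instance, assign a carrier with neighborhood $Q_i\times\{z\}$ to $(\pi(i),z)$. Assign a box client at $y$ with base $z$ to $(y,z+\tau(i))$ if $y=\pi(i)$, and to $(y,z)$ if $y$ is vacant. Since $\pi$ is injective, in both instances every server receives exactly $a$ clients once the pinned clients are included. Hence the instances are tight. Note that every client is assigned at its destination.

Part (i) follows from Lemma~\ref{lem:sweep}(iii). For (ii), let $F$ be the set of points preceding $Y_u$. By the assignment above, exactly $a|F||Z|$ clients have their destination in $F$. All of them are present at time $t_u$, and their neighborhoods lie in $F\times Z$. The remaining clients therefore have total mass at most $\eps a|F||Z|$ on $F\times Z$. Finally, a client with destination in $Y_u$ has no neighbor outside $(F\cup Y_u)\times Z$.
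\end{proof}

\section{Properties of the Cube Instance}

We start with the case in which the degree is unrestricted.

\begin{theorem}\label{thm:cube}
For every $b\ge1$ and all sufficiently large $m$, there is a random tight instance with $m$ servers of capacity $b$ that forces recourse $\Omega(\log m/\log\log m)$. The implied constant and the threshold on $m$ do not depend on $b$.
\end{theorem}

The theorem follows from the next proposition, which allows slack for later use in Section~\ref{sec:slack}.

\begin{proposition}\label{prop:cube}
Let $0\le\eps\le1/(4B^D)$. The cube instance forces recourse $D/8$ against algorithms with slack $\eps$.
\end{proposition}

\begin{proof}
Fix $i\in[B-1]^D$, and let $X^t(A)$ denote the total mass that the $a$ clients of $Q_i$ have on $A\subseteq Y$ at time $t$. Fix also $k\in[D]$ and a prefix $v$ of length $k-1$. By Lemmas~\ref{lem:sweep} and~\ref{lem:confine}(i), the bits $\sigma^{-v}$ determine both $X^{t_v}$ and whether $\pi(i)_{<k}=v$. Condition on any value of these bits for which $\pi(i)_{<k}=v$.

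The prefix $u\coloneqq\pi(i)_{\le k}$ equals $(v,i_k+\sigma_v)$, and $\sigma_v$ is still uniform. Since the two possible slabs $Y_u$ are disjoint,
\[
\E\bigl[X^{t_v}(Y_u)\mid\sigma^{-v}\bigr]\le a/2.
\]
On the other hand, these clients have destination $\pi(i)\in Y_u$, so Lemma~\ref{lem:confine}(ii) gives
\[
X^{t_u}(Y_u)\ge a-\eps aB^D\ge3a/4.
\]
By~\eqref{eq:recourse}, their expected total recourse between times $t_v$ and $t_u$ is at least $a/4$.

Removing the conditioning, the clients of $Q_i$ have expected recourse at least $a/4$ between times $t_{\pi(i)_{<k}}$ and $t_{\pi(i)_{\le k}}$, for each $k\in[D]$. These $D$ periods do not overlap. Summing over $k$ and $i$, the expected total recourse is at least $aD(B-1)^D/4$. The claim follows because there are $aB^D$ clients and $(1-1/B)^D\ge1-D/B=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $D$ be the largest integer with $(2D)^D\le m$, so that $D=\Theta(\log m/\log\log m)$. Apply Proposition~\ref{prop:cube} with $a=b$ and $\eps=0$, followed by Lemma~\ref{lem:padding}.
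\end{proof}

\section{Properties of the Majority Instance}

For degree at most $d$, the cube instance only gives $\Omega(\log d)$, which is a constant when $d$ is fixed. This section establishes a bound that grows with $m$ for every $d\ge2$.

\begin{theorem}\label{thm:majority}
For all $b\ge2$, $d\ge2$, and sufficiently large $m$, there is a random tight instance with $m$ servers of capacity $b$ and degree at most $d$ that forces recourse
\[
\Omega\left(\sqrt{\min\{\log d,\lambda\}\cdot\lambda}\right),\qquad\text{where }\lambda\coloneqq\frac{\log m}{\log\log m}.
\]
The implied constant and the threshold on $m$ do not depend on $b$ or $d$.
\end{theorem}

For $d=2$, this is a lower bound for orienting the edges of a growing multigraph, with loops, so that all out-degrees are at most $b$. We bound the recourse of the box clients in Proposition~\ref{prop:majority}, and then remove the carriers in Proposition~\ref{prop:degree}. Throughout, we use the parameters of Definition~\ref{def:majority} and write $V\coloneqq|Z^\circ|=(B-1)^H$.

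\subsection{A Balance Condition}

For a prefix $u$ and $h\in[H]$, let $M_{u,h}^t$ be the total mass that box clients in $Y_u\times Z$ place on their upper side in direction $h$ at time $t$. That is, a box client with base $z$ contributes its mass on the servers $(y,z')$ with $z'_h=z_h+1$. For a regular prefix $u$, let
\[
\mu_{u,h}\coloneqq\frac1{|I_u|}\sum_{i\in I_u}\tau_h(i).
\]
When the sweep reaches $Y_u$, the capacity constraints leave almost no freedom in $M_{u,h}$.

\begin{lemma}\label{lem:balance}
For every regular prefix $u$ and every $h\in[H]$,
\[
\left|\frac{M_{u,h}^{t_u}}{aV|I_u|}-\mu_{u,h}\right|\le\frac1{6R}.
\]
\end{lemma}

\begin{proof}
Let $P\coloneqq B^H-V$, which is the size of each $\partial_\tau$, and let $K\coloneqq|Y_u|-|I_u|$. Consider the box clients in $Y_u\times Z$ together with the carriers whose index is in $I_u$. By Lemma~\ref{lem:confine}(ii), all of their mass lies in $Y_u\times Z$ at time $t_u$. Let $r(y,z)\ge0$ be the part of the capacity of $(y,z)\in Y_u\times Z$ that these clients do not use. Then
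\[
\sum_{y,z}r(y,z)=a|Y_u|(V+P)-a|Y_u|V-a|I_u|P=aKP.
\]

We now repeat this count, giving server $(y,z)$ weight $z_h$. Let $W\coloneqq\sum_{z\in Z}z_h$ and $W^\circ\coloneqq\sum_{z\in Z^\circ}z_h$. The box clients contribute $a|Y_u|W^\circ+M_{u,h}^{t_u}$. All neighbors of a carrier have the same weight, so the carriers with index $i$ contribute
\[
a\sum_{z\in\partial_{\tau(i)}}z_h=a\bigl(W-W^\circ-V\tau_h(i)\bigr),
\]
however they are assigned. The total weighted capacity is $a|Y_u|W$. Rearranging,
\[
M_{u,h}^{t_u}-aV\sum_{i\in I_u}\tau_h(i)=aK(W-W^\circ)-\sum_{y,z}r(y,z)\,z_h.
\]
Since all weights lie in $[1,B]$, the right side is a difference of two numbers in $[0,aKPB]$. Its absolute value is therefore at most $aKPB$.

For $0\le j\le D$, we have $(1-1/B)^j\ge1-j/B\ge1/2$, and hence
\[
B^j-(B-1)^j\le\frac jB\,B^j\le\frac{2j}B\,(B-1)^j.
\]
Taking $j=H$ gives $PB\le2HV$. If $u$ has length $k$, then $|I_u|=(B-1)^{D-k}$ by Lemma~\ref{lem:sweep}(ii), and taking $j=D-k$ gives $K\le2D|I_u|/B$. Consequently,
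\[
\frac{aKPB}{aV|I_u|}\le\frac{4DH}B\le\frac H{6D}=\frac1{6R}.\qedhere
\]
\end{proof}

\subsection{Recourse of the Box Clients}

Each step from a slab to a smaller slab reveals one vote. On average, this changes the corresponding value of $\mu$ by an amount of order $1/\sqrt R$, which exceeds the error in Lemma~\ref{lem:balance}.

\begin{proposition}\label{prop:majority}
For every online algorithm on the majority instance, the expected total recourse of the box clients after time $t_\emptyset$ is at least $aB^{D+H}\sqrt{HD}/7$.
\end{proposition}

\begin{proof}
For a nonempty prefix $u=(v,c)$, where $c\in[B]$, let $C_u$ be the total recourse of the box clients in $Y_u\times Z$ between times $t_v$ and $t_u$. A box client at $y$ is counted in $C_u$ only for prefixes $u$ of $y$, and the corresponding periods do not overlap. It therefore suffices to bound $\sum_u\E[C_u]$ from below.

Fix $k\in[D]$, and let $h$ satisfy $k\in G_h$. Say that $k$ is \emph{pivotal} for $i\in[B-1]^D$ if exactly $(R-1)/2$ of the numbers $(i_j)_{j\in G_h\setminus\{k\}}$ are odd. Since $B-1$ is even, the parities of a uniformly random $i$ are independent and uniform. The probability that $k$ is pivotal is thus
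\begin{equation}\label{eq:pivot}
\gamma\coloneqq\binom{R-1}{(R-1)/2}2^{-(R-1)}\ge\frac1{\sqrt{2R}}.
\end{equation}
Here the inequality is immediate for $R=1$, and otherwise follows from the standard bound $\binom{2j}j4^{-j}\ge1/(2\sqrt j)$. For a regular prefix $v$ of length $k-1$, let $\gamma(v)$ be the same probability conditioned on $i_{<k}=\iota(v)$. By Lemma~\ref{lem:sweep}(ii), for every outcome of the sweep there are $(B-1)^{k-1}$ such prefixes, and the average of $\gamma(v)$ over them is $\gamma$.

Now fix a prefix $v$ of length $k-1$ and $c\in\{2,\dots,B-1\}$, and let $u\coloneqq(v,c)$. Condition on any value of $\sigma^{-v}$ for which $v$ is regular. This fixes $\iota(v)$ and $\gamma(v)$, and by Lemma~\ref{lem:confine}(i) it also fixes $M_{u,h}^{t_v}$. For both values of $\sigma_v$, the prefix $u$ is regular and
\[
I_u=\{i\in[B-1]^D\mid i_{<k}=\iota(v),\ i_k=c-\sigma_v\}.
\]
The two values of $\sigma_v$ give opposite parities of $i_k$. Changing $i_k$ from even to odd raises $\tau_h(i)$ by one if $k$ is pivotal, and leaves it unchanged otherwise. Hence $\mu_{u,h}$ takes two equally likely values that differ by $\gamma(v)$, and its expected distance from any fixed number is at least $\gamma(v)/2$. By~\eqref{eq:recourse} and Lemma~\ref{lem:balance},
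\[
\E[C_u\mid\sigma^{-v}]
\ge\E\bigl[\,|M_{u,h}^{t_u}-M_{u,h}^{t_v}|\;\big|\;\sigma^{-v}\bigr]
\ge aV(B-1)^{D-k}\left(\frac{\gamma(v)}2-\frac1{6R}\right).
\]
In all other cases we use $C_u\ge0$. Taking expectations and summing over $v$ and $c$ gives
\[
\sum_{u\in[B]^k}\E[C_u]\ge aV(B-1)^{D-1}(B-2)\left(\frac\gamma2-\frac1{6R}\right).
\]

By~\eqref{eq:pivot}, the last factor is at least $\bigl(\frac1{2\sqrt2}-\frac16\bigr)/\sqrt R\ge1/(6\sqrt R)$. Furthermore,
\[
V(B-1)^{D-1}(B-2)\ge B^{D+H}\left(1-\frac{D+H+1}B\right)\ge\frac78B^{D+H}.
\]
Summing over $k\in[D]$ and using $D/\sqrt R=\sqrt{HD}$ yields $\sum_u\E[C_u]\ge\frac7{48}aB^{D+H}\sqrt{HD}$. Since $7/48>1/7$, the proof is complete.
\end{proof}

\subsection{Reducing the Degree}\label{sec:degree}

We replace the carriers by a layered network that changes one coordinate per layer, as in dimension-order routing. Carriers only visit the faces of boxes, so the network is small.

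\begin{proposition}\label{prop:degree}
For every $b\ge2$, there is a random tight instance with capacity $b$, degree $2^H$, and at most $2B^{D+H}$ servers that forces recourse $\sqrt{HD}/42$.
\end{proposition}

\begin{proof}
Let $a\coloneqq\lfloor b/2\rfloor$ and $\partial\coloneqq\bigcup_\tau\partial_\tau$. Every point of $\partial$ has a coordinate equal to $1$ or $B$, so $|\partial|\le2HB^{H-1}$.

\medskip\noindent\underline{Construction}.
Keep the servers $Y\times Z$, which we call \emph{main} servers. Add an \emph{auxiliary} server $(k,y,z)$ for each $0\le k<D$, $y\in Y$, and $z\in\partial$, and identify $(D,y,z)$ with the main server $(y,z)$. There are at most $2DHB^{D+H-1}\le B^{D+H}$ auxiliary servers.

For $k\in[D]$, draw an arc from $(k-1,y,z)$ to $(k,y,z)$. If $y_k<B$, draw another arc to $(k,y+e_k,z)$, where $e_k$ is the $k$-th unit vector. Call $(0,i,z)$ a \emph{source} if $i\in[B-1]^D$ and $z\in\partial_{\tau(i)}$. For an auxiliary server $w$, let $\chi(w)$ be $1$ if $w$ is a source and $0$ otherwise, and set
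\[
\kappa(w)\coloneqq a\cdot\bigl(\operatorname{outdeg}(w)-\chi(w)\bigr).
\]
For a main server $w$, set $\kappa(w)\coloneqq a$. In all cases $0\le\kappa(w)\le2a\le b$.

The new instance begins by pinning $b-\kappa(w)$ clients to each server $w$. It then presents the box clients and, for each arc, $a$ \emph{link clients} whose neighborhood consists of the two ends of that arc. There are no carriers, and Phase~2 is unchanged. The degree is $2^H$.

Given an assignment, let $f(e)\in[0,a]$ be the mass that the link clients of arc $e$ place on its head. Let $f^{\rm in}(w)$ and $f^{\rm out}(w)$ be the sums of $f$ over the arcs entering and leaving $w$. The link clients put load $a\cdot\operatorname{outdeg}(w)-f^{\rm out}(w)+f^{\rm in}(w)$ on an auxiliary server $w$, so its capacity constraint reads
\begin{equation}\label{eq:flow}
f^{\rm out}(w)\ge f^{\rm in}(w)+a\chi(w).
\end{equation}

\medskip\noindent\underline{Tightness}.
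For each source $(0,i,z)$, take the path whose vertex in layer $k$ is
\[
\bigl(k,\ (\pi(i)_1,\dots,\pi(i)_k,i_{k+1},\dots,i_D),\ z\bigr).
\]
By Lemma~\ref{lem:sweep}(i), this is a directed path ending at $(\pi(i),z)$. By Lemma~\ref{lem:sweep}(ii), the prefix $\pi(i)_{\le k}$ determines $i_{\le k}$, so these paths are vertex-disjoint. Set $f=a$ on their arcs and $f=0$ elsewhere. Then~\eqref{eq:flow} holds with equality, and the link clients load the main servers exactly as the carriers did in the proof of Lemma~\ref{lem:confine}. Assigning the box clients as in that proof gives an integral assignment that fills every server.

\medskip\noindent\underline{Recourse}.
Consider any assignment in the new instance after all link clients have arrived. We turn it into an assignment in the majority instance without changing the box clients. Place mass $a$ at each source. Process the layers in order, and forward the mass at each auxiliary server along its outgoing arcs in proportion to $f$.

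By induction, each arc $e$ carries mass at most $f(e)$. Indeed, if this holds for the arcs entering $w$, then the mass at $w$ is at most $f^{\rm in}(w)+a\chi(w)\le f^{\rm out}(w)$ by~\eqref{eq:flow}. Thus any mass at $w$ can be forwarded, and the bound holds for the arcs leaving $w$.

The mass that starts at $(0,i,z)$ ends in $Q_i\times\{z\}$. Divide it equally among the $a$ carriers with this neighborhood. The carriers then put no more load on any main server than the link clients did, so the result respects the capacity $a$.

Hence an online algorithm for the new instance yields one for the majority instance, with the same assignments of box clients from the end of Phase~1 onward. (During Phase~1, which is fixed, it can use restrictions of its assignment at time $t_\emptyset$.) By Proposition~\ref{prop:majority}, the expected total recourse is at least $aB^{D+H}\sqrt{HD}/7$. The claim follows since $a\ge b/3$ and there are at most $2bB^{D+H}$ clients.
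\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majority}]
Let $L$ be the largest integer with $2(24L^2+1)^{2L}\le m$, so that $L=\Theta(\lambda)$. Let $H\coloneqq\min\{\lfloor\log d\rfloor,L\}$, and let $R$ be the largest odd integer not exceeding $L/H$. Then $L/3\le D=HR\le L$. The instance of Proposition~\ref{prop:degree} has degree $2^H\le d$ and at most $2B^{2D}\le m$ servers. By Lemma~\ref{lem:padding}, we obtain an instance with $m$ servers that forces recourse $\sqrt{HL/3}/84$.
\end{proof}

\section{Comparing Exact and Relaxed Capacities}\label{sec:slack}

With any fixed positive slack, the amortized recourse of a fractional algorithm can be made independent of $m$~\cite{KLS}. Theorem~\ref{thm:cube} shows that this fails at slack zero. The cube instance also bounds from below the rate at which the recourse grows as the slack decreases.

\begin{theorem}\label{thm:spare}
For every sufficiently small $\eps>0$, every $m\ge1/\eps$, and every $b\ge1$, there is a random tight instance with $m$ servers of capacity $b$ that forces recourse $\Omega(\log(1/\eps)/\log\log(1/\eps))$ against algorithms with slack $\eps$.
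\end{theorem}

\begin{proof}
Let $D$ be the largest integer with $(2D)^D\le1/(4\eps)$, so that $D=\Theta(\log(1/\eps)/\log\log(1/\eps))$. The cube instance with $a=b$ has at most $m$ servers and satisfies the hypothesis of Proposition~\ref{prop:cube}. Lemma~\ref{lem:padding} gives an instance that forces recourse $D/16$.
\end{proof}

\section{Conclusion and Future Work}

We have shown that neither large capacities nor fractional assignments permit constant amortized recourse in online matching with replacements. The recourse can be nearly logarithmic in the number of servers, and it remains unbounded when every client has at most two choices. This holds even though all clients with more than one choice are known in advance.

The optimal order for fractional algorithms remains open. In particular, it would be interesting to know whether the bound of Theorem~\ref{thm:majority} can be matched, or whether its $\log\log m$ factor can be removed. Our constructions use $D$ nested levels and $D^{\Theta(D)}$ servers, so they cannot exceed the logarithmic bound known for unit capacities.

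\end{document}
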